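\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Quadraticity tests at large distances,\\ by induction on the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Samorodnitsky's inverse theorem for the third
Gowers norm: a boolean function whose norm is at least $\e$ has
correlation $\exp(-\mathrm{poly}(1/\e))$ with a quadratic polynomial.

The proof is an induction on the number of variables. It uses Parseval's
identity, one application of the Cauchy-Schwarz inequality, and an
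inequality for two real numbers. It does not use the
Balog-Szemer\'edi-Gowers theorem, a Freiman-type theorem, or a
symmetrization argument.
\end{abstract}

\section{Introduction}

The subject of this paper is what can be deduced about a function that
passes a low-degree test only slightly more often than a random function
does.

The question comes from the construction of probabilistically checkable
proofs, where a verifier has to distinguish, with few queries, between a
codeword and a string that has almost no correlation with any codeword
\cite{ST00,ST06}. For linear polynomials over $\F_2$, the test of
\cite{BLR} can be analyzed in this range by a few lines of Fourier
analysis \cite{BCHKS}. The quadratic case was settled by Samorodnitsky
\cite{Sam}, by a much longer argument that relies on the structure theory
of sumsets.

We measure proximity to quadratic polynomials as follows. Throughout,
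\emph{quadratic} means of degree at most $2$ over $\F_2$, \emph{boolean}
means $\{-1,1\}$-valued, and expectations are uniform.

\begin{definition}
The \emph{quadratic correlation} of $f:\F_2^n\to\R$ is
\[
Q(f)=\max_{P\ \mathrm{quadratic}}\ \bigl|\E_x f(x)(-1)^{P(x)}\bigr|.
\]
\end{definition}

The distance between two boolean functions is the probability that they
differ at a random point. Since $P+1$ is quadratic whenever $P$ is, a
boolean $f$ lies at distance exactly $\frac12-\frac12Q(f)$ from the
nearest function $(-1)^P$.

The contents of the paper are as follows.
\begin{itemize}
\item
We reprove the main theorem of \cite{Sam}, the inverse theorem for the
third uniformity norm, with a bound of the form stated there and with
explicit constants. The proof is self-contained.
\item
We obtain it from an inequality between the third uniformity norm, the
$L_2$ norm and the quadratic correlation of a bounded real function.
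This inequality is in a form that can be proved by induction.
\end{itemize}

\noindent{\it Organization}

Section~\ref{sec:rm} states the results and compares the proof with
earlier ones. Section~\ref{sec:tools} describes the ideas and their
sources. The whole proof is in Section~\ref{app:A} (Appendix A). The
standard application to hypergraph tests is recalled in
Section~\ref{app:B} (Appendix B).

\section{Second-Order Reed-Muller Codes}
\label{sec:rm}

The truth tables of the quadratic polynomials form the Reed-Muller code
of order $2$. The local test for this code in \cite{AKKLR}, in its affine
version, multiplies the values of $f$ over a random three-dimensional
parallelepiped and accepts if the result is $1$. Its bias is a power of
one of the norms introduced by Gowers \cite{Gow}.

\begin{definition}
For $f:\F_2^n\to\R$ and $d\ge1$, the $d$-th \emph{uniformity norm} is
the number $\|f\|_{U_d}\ge0$ with
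\[
\|f\|_{U_d}^{2^d}=\E_{x,y_1,\dots,y_d}\prod_{\omega\in\F_2^d}
f(x+\omega_1y_1+\dots+\omega_dy_d).
\]
\end{definition}

The test accepts a boolean $f$ with probability
$\frac12+\frac12\|f\|_{U_3}^8$. Thus, to analyze it at distances close to
$\frac12$, one has to show that $\|f\|_{U_3}\ge\e$ forces a lower bound on
$Q(f)$ that does not depend on $n$. This was done in \cite{Sam}, and
independently, for groups of odd order, by Green and Tao \cite{GT}. The
bound in \cite{Sam} is exponentially small in a power of $1/\e$. Stronger
theorems on sumsets later made it quasipolynomial \cite{San} and then
polynomial \cite{GGMT}.

\medskip
\noindent{\bf Our results}

We give a new proof of the following statement, which is Theorem~2.3 of
\cite{Sam} with the constants made explicit.

\begin{theorem}
\label{thm:inverse}
Let $\e>0$, and let $f:\F_2^n\to\{-1,1\}$ satisfy $\|f\|_{U_3}\ge\e$.
Then for some quadratic polynomial $P$ the distance between $f$ and
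$(-1)^P$ is at most $\frac12-\e'$, where
\[
\e'=\frac12\left(\frac{\e^8}{2}\right)^{4/\e^8}
\ \ge\ \Omega\left(\exp\{-1/\e^{9}\}\right).
\]
\end{theorem}

It follows by taking $\gamma=\e^8/4$ in the next inequality.

\begin{theorem}
\label{thm:ineq}
Let $0<\gamma\le1$ and $\delta\ge0$. For every $n\ge0$ and every
$f:\F_2^n\to[-1,1]$ with $Q(f)\le\delta$,
\[
\|f\|_{U_3}^8\le(2\gamma+\delta^\gamma)\cdot\left(\E f^2\right)^{4-\gamma}.
\]
\end{theorem}

The principal application in \cite{Sam} is to the quadraticity test of a
$3$-uniform hypergraph $([t],E)$. Write $x_T=\sum_{i\in T}x_i$. The test
picks random $x_1,\dots,x_t\in\F_2^n$ and accepts if
$\prod_{T\subseteq e}f(x_T)=1$ for every $e\in E$. It always accepts
$(-1)^P$ for a quadratic $P$. We recover its soundness
\cite[Theorem~3.3]{Sam} in the following form.

\begin{corollary}
\label{cor:test}
A boolean function at distance at least $\frac12-\eta$ from all quadratic
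polynomials passes this test with probability at most
\[
2^{-|E|}+\inf_{0<\gamma\le1}\bigl(2\gamma+(2\eta)^\gamma\bigr)^{1/8}.
\]
The second term tends to $0$ with $\eta$.
\end{corollary}

\noindent{\bf Discussion}

The earlier quantitative proofs known to us all follow the plan of
\cite{Gow}. In \cite{Sam} it consists of these steps.
\begin{enumerate}
\item
A large Fourier coefficient $\phi(y)$ of the derivative in direction $y$
is selected at random, and the graph of $\phi$ is shown to contain many
additive triples.
\item
The Balog-Szemer\'edi-Gowers theorem gives a large part of the graph with
a small sumset.
\item
Ruzsa's theorem \cite{Ruz}, which rests on the Pl\"unnecke inequalities,
shows that $\phi$ often agrees with an affine map.
\item
This map is made linear, then symmetric, and then zero on the diagonal.
\item
The resulting matrix is integrated to a quadratic polynomial.
\end{enumerate}
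The recent treatments by symplectic geometry and stabilizer states
(see \cite{CBADG} and the survey \cite[Section~2.2]{BCDG}) clarify the last
two steps, but they keep the second step and a Freiman-type theorem in the
third. There are also qualitative inverse theorems for all the uniformity
norms, such as \cite{TZ}, which need much heavier machinery.

Our proof has none of the five steps. At each stage it uses a single
Fourier coefficient of a single derivative, so it never has to show that
different coefficients fit together. It does not give the stronger bounds
of \cite{San,GGMT}.

\section{Tools}
\label{sec:tools}

This section is for orientation and attribution. The proof does not
depend on it.

\subsection{Splitting a function}

Any $f$ can be written as $f(x,s)=g(x)+(-1)^sh(x)$, where $s$ is the last
variable. The masses $a=\E g^2$ and $b=\E h^2$ add up to $\E f^2$, and we
will see that
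\[
\|f\|_{U_3}^8\le\|g\|_{U_3}^8+14\|g\|_{U_3}^4\|h\|_{U_3}^4+\|h\|_{U_3}^8.
\]
(The coefficients $1,14,1$ are the weight distribution of the extended
Hamming code of length $8$.) Now
\begin{equation}
\label{eq:slack}
a^4+14a^2b^2+b^4=(a+b)^4-4ab(a-b)^2.
\end{equation}
So the ratio $\|f\|_{U_3}^8/(\E f^2)^4$ does not decrease when we pass
from $f$ to the better of $g$ and $h$, and it increases if the two masses
are positive and unequal. A large Fourier coefficient of a derivative of
$f$ gives an unbalanced split, after a change of basis and a
multiplication by a quadratic phase. Passing to one part loses mass, and
the exponent $4-\gamma$ in Theorem~\ref{thm:ineq} weighs this loss against
the gain in the ratio.

\subsection{Sources of the ideas}

The formula for the third norm in terms of Fourier coefficients of
derivatives goes back to Gowers \cite{Gow}, and is also the starting point
of \cite{Sam}. The comparison of this norm with the $L_2$ norm is due to
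Eisner and Tao \cite{ET}.

In quantum information theory the ratio above is called the stabilizer
purity, and a split is a Pauli measurement. The closest earlier work is
that of Leone and Bittel \cite{LB}, who proved that the purity of a state
is at most that of the better of its two parts. The inequality with
coefficients $1,14,1$ is in substance theirs, and we claim no novelty for
it. Repeated passage to one part of a split is the basic step in the
stabilizer bootstrapping of Chen, Gong, Ye and Zhang \cite{CGYZ}, and in
its classical version by Bri\"et and Castro-Silva \cite{BC}. There a
correlating quadratic object is assumed to exist, and the step amplifies
the correlation in order to find it. Reducing an inequality on the cube to
a two-point inequality by induction is a familiar method from
hypercontractivity \cite{Bon}.

What we believe to be new is that the last term in (\ref{eq:slack})
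suffices to prove the existence of a correlating polynomial, together with
the inductive statement, Theorem~\ref{thm:ineq}, that exploits it.

\section{Appendix A: A Proof of Theorem~\ref{thm:inverse}}
\label{app:A}

For $f:\F_2^n\to\R$ let $\widehat f(\alpha)=\E_xf(x)(-1)^{\ip{\alpha}{x}}$.
Let $f_y(x)=f(x)f(x+y)$ be the derivative of $f$ in direction $y$, and let
$f_{y,z}=(f_y)_z$. We need the standard identities
\begin{gather}
\|f\|_{U_3}^8=\E_{y,z}\bigl(\E_xf_{y,z}(x)\bigr)^2
=\E_y\sum_\alpha\widehat{f_y}(\alpha)^4,
\label{eq:four}\\
\E_y\sum_\alpha\widehat{f_y}(\alpha)^2=\E_{x,y}f(x)^2f(x+y)^2
=\left(\E f^2\right)^2.
\label{eq:two}
\end{gather}
The first equality in (\ref{eq:four}) holds because the points $x$ and
$x+y_3$ in the definition of the norm are independent. The second is
Parseval's identity for the function $z\mapsto\E_xf_y(x)f_y(x+z)$, whose
Fourier coefficients are $\widehat{f_y}(\alpha)^2$. Identity
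(\ref{eq:two}) is Parseval's identity for $f_y$, averaged over $y$.

The quantities $\E f^2$, $Q(f)$ and $\|f\|_{U_3}$ are unchanged by an
invertible linear change of variables. They are also unchanged when $f$ is
multiplied by $(-1)^P$ with $P$ quadratic. For the norm, this is because
the third derivatives of $P$ vanish.

\begin{lemma}
\label{lem:split}
Let $f:\F_2^n\to[-1,1]$, and suppose that $y\ne0$ and
$\widehat{f_y}(\alpha)\ne0$. Then there are functions
$g,h:\F_2^{n-1}\to[-1,1]$ such that
\begin{enumerate}
\item
$Q(g)\le Q(f)$ and $Q(h)\le Q(f)$;
\item
$\E g^2+\E h^2=\E f^2$ and $\E g^2-\E h^2=\widehat{f_y}(\alpha)$;
\item
$\|f\|_{U_3}^8\le\|g\|_{U_3}^8+14\|g\|_{U_3}^4\|h\|_{U_3}^4+\|h\|_{U_3}^8$.
\end{enumerate}
\end{lemma}

\begin{proof}
Change the basis so that $y=(0,\dots,0,1)$. Then $f_y$ does not depend on
$x_n$, so $\alpha_n=0$. Multiplying $f$ by the quadratic phase
$(-1)^{x_n\ip{\alpha}{x}}$ therefore multiplies $f_y$ by
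$(-1)^{\ip{\alpha}{x}}$, and so we may assume that $\alpha=0$.

For $x\in\F_2^{n-1}$ put
\[
g(x)=\frac{f(x,0)+f(x,1)}2,\qquad h(x)=\frac{f(x,0)-f(x,1)}2.
\]
These functions take values in $[-1,1]$, and $f(x,s)=g(x)+(-1)^sh(x)$.
The correlations of $g$ and $h$ with $(-1)^{P(x)}$ equal those of $f$ with
$(-1)^{P(x)}$ and $(-1)^{P(x)+s}$, respectively. This gives the first
claim. The second follows from
\[
g(x)^2+h(x)^2=\E_sf(x,s)^2,\qquad g(x)^2-h(x)^2=f(x,0)f(x,1).
\]

For the third claim, write the definition of the norm as
\[
\|f\|_{U_3}^8=\E_{A,\ell}\prod_{\omega\in\F_2^3}
\Bigl(g(A(\omega))+(-1)^{\ell(\omega)}h(A(\omega))\Bigr),
\]
where $A:\F_2^3\to\F_2^{n-1}$ and $\ell:\F_2^3\to\F_2$ are independent
uniformly random affine maps. Expand the product, and index each term by
the set $S\subseteq\F_2^3$ of points at which $h$ is chosen. The average
over $\ell$ of the sign $\prod_{\omega\in S}(-1)^{\ell(\omega)}$ is $1$ if
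$|S|$ is even and $\sum_{\omega\in S}\omega=0$, and is $0$ otherwise. No
set of size $2$ has sum zero. By taking complements, neither does a set of
size $6$. The sets of size $4$ with sum zero are the $14$ affine planes.

The sets $S=\emptyset$ and $S=\F_2^3$ contribute $\|g\|_{U_3}^8$ and
$\|h\|_{U_3}^8$. The distribution of $A$ is invariant under affine
bijections of $\F_2^3$, so each plane contributes the same amount as the
plane $\omega_3=1$, namely
\[
\E_{y_1,y_2}\bigl(\E_xg_{y_1,y_2}(x)\bigr)\bigl(\E_xh_{y_1,y_2}(x)\bigr).
\]
By the Cauchy-Schwarz inequality and (\ref{eq:four}), this is at most
$\|g\|_{U_3}^4\|h\|_{U_3}^4$.
\end{proof}

\begin{lemma}
\label{lem:two-point}
Let $0<\gamma\le1$, and let $a,b\ge0$ satisfy
$(a-b)^2\ge2\gamma(a+b)^2$. Then
\[
a^{4-\gamma}+14(ab)^{2-\gamma/2}+b^{4-\gamma}\le(a+b)^{4-\gamma}.
\]
\end{lemma}

\begin{proof}
The case $ab=0$ is trivial, so by homogeneity assume that $a,b>0$ and
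$a+b=1$. We have $2(ab)^{-\gamma/2}\le a^{-\gamma}+b^{-\gamma}$. By
Bernoulli's inequality, $a^{-\gamma}=(1+b/a)^\gamma\le1+\gamma b/a$, and
likewise $b^{-\gamma}\le1+\gamma a/b$. Hence the left hand side is at most
\begin{align*}
&(a^4+7a^2b^2)(1+\gamma b/a)+(b^4+7a^2b^2)(1+\gamma a/b)\\
&\qquad=a^4+14a^2b^2+b^4+8\gamma ab(a^2+b^2)\\
&\qquad=(a+b)^4-4ab\bigl((a-b)^2-2\gamma(a^2+b^2)\bigr)\ \le\ 1.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ineq}]
Fix $\gamma$ and $\delta$, let $K=2\gamma+\delta^\gamma$, and use
induction on $n$. Let $m=\E f^2\le1$. There are two cases. The first does
not use the induction hypothesis, and it includes $n=0$.

\smallskip
\noindent\emph{Case 1: $\widehat{f_y}(\alpha)^2\le2\gamma m^2$ for all
$y\ne0$ and all $\alpha$.}

Let $w=2^{-n}\sum_\alpha\widehat{f_0}(\alpha)^2=2^{-n}\E f^4$ be the
contribution of $y=0$ to (\ref{eq:two}). Then $w\le m^2$. Since $|f|\le1$
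and linear polynomials are quadratic, we also have
\[
w\le2^{-n}\E f^2=2^{-n}\sum_\alpha\widehat f(\alpha)^2\le\delta^2.
\]
Thus $w=w^{\gamma/2}w^{1-\gamma/2}\le\delta^\gamma m^{2-\gamma}$.

Now compare (\ref{eq:four}) with (\ref{eq:two}) term by term. For $y\ne0$
use the assumption of this case, and for $y=0$ use
$|\widehat{f_0}(\alpha)|\le\E f^2=m$. This gives
\[
\|f\|_{U_3}^8\le2\gamma m^2\cdot m^2+m^2\cdot w\le Km^{4-\gamma}.
\]

\smallskip
\noindent\emph{Case 2: $\widehat{f_y}(\alpha)^2>2\gamma m^2$ for some
$y\ne0$ and some $\alpha$.}

Take $g$ and $h$ from Lemma~\ref{lem:split}, and let $a=\E g^2$ and
$b=\E h^2$. By the first claim of that lemma the induction hypothesis
applies to $g$ and $h$, so $\|g\|_{U_3}^8\le Ka^{4-\gamma}$ and
$\|h\|_{U_3}^8\le Kb^{4-\gamma}$. By the second claim, $a+b=m$ and
$(a-b)^2>2\gamma m^2$. The third claim and Lemma~\ref{lem:two-point} now
give
\[
\|f\|_{U_3}^8\le K\left(a^{4-\gamma}+14(ab)^{2-\gamma/2}+b^{4-\gamma}\right)
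\le Km^{4-\gamma}.
\]
This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inverse}]
Since $f$ is boolean, $\E f^2=1$ and $\e\le1$. Theorem~\ref{thm:ineq}
with $\gamma=\e^8/4$ and $\delta=Q(f)$ gives $\e^8\le\e^8/2+Q(f)^\gamma$.
Hence $Q(f)\ge(\e^8/2)^{4/\e^8}=2\e'$, and the distance from $f$ to the
nearest quadratic polynomial is $\frac12-\frac12Q(f)\le\frac12-\e'$.
Finally,
$\ln(1/\e')=\ln2+4\e^{-8}\ln(2/\e^8)\le\e^{-9}+O(1)$ for $0<\e\le1$.
\end{proof}

\section{Appendix B: Other proofs}
\label{app:B}

Nothing in this section is new, and none of it is needed for
Theorem~\ref{thm:inverse}. The next lemma is from \cite{Sam,ST06}. We
include the usual Cauchy-Schwarz proof, so that Corollary~\ref{cor:test}
is self-contained as well.

\begin{lemma}
\label{lem:average}
Let $\mathcal F$ be a nonempty family of nonempty subsets of $[t]$, each
of size at most $d$. For every boolean $f$,
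\[
\Bigl|\E_{x_1,\dots,x_t}\prod_{T\in\mathcal F}f(x_T)\Bigr|\le\|f\|_{U_d}.
\]
\end{lemma}

\begin{proof}
We may assume that $[k]$ is a largest member of $\mathcal F$. Then every
other member omits some $i\le k$. Also
$\|f\|_{U_k}\le\|f\|_{U_d}$, since for every $j$
\[
\|f\|_{U_{j+1}}^{2^{j+1}}
=\E_{y_1,\dots,y_j}\bigl(\E_xf_{y_1,\dots,y_j}(x)\bigr)^2
\ge\|f\|_{U_j}^{2^{j+1}}.
\]
So, after fixing $x_{k+1},\dots,x_t$, it suffices to show that
\[
\Bigl|\E_{x_1,\dots,x_k}f(x_1+\dots+x_k)\prod_{i=1}^kb_i\Bigr|\le\|f\|_{U_k}
\]
whenever each $b_i$ is a boolean function of $x_1,\dots,x_k$ that does not
depend on $x_i$.

For $k=1$ both sides equal $|\E f|$. For $k>1$, apply the Cauchy-Schwarz
inequality in $x_1,\dots,x_{k-1}$. This removes $b_k$ and replaces $x_k$
by two independent copies $u,v$. For fixed $u,v$ we obtain an average of
the same form in $k-1$ variables, with a translate of $f_{u+v}$ in place
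of $f$. By induction, the square of the left hand side is at most
\[
\E_y\|f_y\|_{U_{k-1}}
\le\Bigl(\E_y\|f_y\|_{U_{k-1}}^{2^{k-1}}\Bigr)^{1/2^{k-1}}=\|f\|_{U_k}^2,
\]
as required.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:test}]
Let $Z_e=\prod_{T\subseteq e}f(x_T)$. The test accepts with probability
\[
\E\prod_{e\in E}\frac{1+Z_e}2=2^{-|E|}\sum_{S\subseteq E}\E\prod_{e\in S}Z_e.
\]
Let $S\ne\emptyset$. After repeated factors are cancelled,
$\prod_{e\in S}Z_e$ is a power of $f(0)$ times a product as in
Lemma~\ref{lem:average} with $d=3$. The family is nonempty, because
$f(x_e)$ occurs exactly once for each $e\in S$. So the test accepts with
probability at most $2^{-|E|}+\|f\|_{U_3}$. Now apply
Theorem~\ref{thm:ineq} with $\delta=2\eta$. For the last assertion, let
first $\eta$ and then $\gamma$ tend to $0$.
\end{proof}

The same expansion, with
$Z_e=f(0)^{|e|+1}f(x_e)\prod_{i\in e}f(x_i)$ and edges of size between $2$
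and $d$, gives the bound $2^{-|E|}+\|f\|_{U_d}$ for hypergraph linearity
tests \cite[Theorem~2.2]{Sam}.

\end{document}
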